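# Construction of explicit symplectic integrators in general relativity for magnetic fields of arbitrary strength

Claude

*Autonomous unpublished manuscript*

## Abstract

The explicit symplectic integrators available for charged particles near black holes must resolve the gyration. Their cost therefore grows at least linearly with the magnetic parameter β, which can exceed 10⁹ in astrophysical sources. We remove this restriction for every analytic space-time with a magnetically dominated field given by Euler potentials. The class includes the magnetized Schwarzschild black hole and analytic force-free and ideal magnetohydrodynamic fields, and no symmetry is required. For each order $n$, we construct an explicit, exactly symplectic integrator whose number of stages is independent of β. Its error in position and four-velocity, including the gyrophase, is $O(h^n)$ uniformly in β. While the orbit stays in a bounded regular region, the Hamiltonian error remains $O(h^n)$ for times $\exp(c/\sqrt h)$, again uniformly in β. No resonance condition on the step $h$ is needed. The results are proved analytically, and no numerical experiments are reported.

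*Unified Astronomy Thesaurus concepts:* Black hole physics (159); Computational methods (1965); Computational astronomy (293)

## 1. Introduction

Astrophysical black holes are surrounded by magnetized plasma. The motion of a particle with charge $q$ and mass $m$ near a hole of mass $M$ is controlled by $\beta=qBGM/(mc^4)$. For $M=4\times10^6M_\odot$ and $B=10$ G, $|\beta|$ is about $2\times10^6$ for a proton and $3\times10^9$ for an electron. The field is too weak to affect the metric, but the particle gyrates enormously many times in one dynamical time.

Symplectic integrators are the natural tools for following such orbits over long times. Wang et al. (2021, hereafter Paper I) obtained explicit ones of orders two and four by dividing the magnetized Schwarzschild Hamiltonian into four explicitly solvable parts. Their tests used $\beta=8.9\times10^{-4}$. Later work reduced the number of parts (Zhou et al. 2022), reached Kerr and other metrics through time transformations (Wu et al. 2021, 2022), and added adaptive steps (Wu et al. 2024). General Hamiltonians can be treated in a doubled phase space (Pihajoki 2015; Tao 2016; Mei et al. 2025). All these schemes are designed for steps shorter than the fastest period of the motion, which is proportional to $1/\beta$.

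Longer steps in curved space-times are currently taken with guiding-center equations (Bacchini et al. 2020; Trent et al. 2025). These discard the gyrophase and have a modeling error that does not decrease with the step. In flat space-time, uniformly accurate methods were developed by Chartier et al. (2020) and Wang, Miao & Jiang (2023). Recent related work includes Hochbruck & Merk (2026), Hu et al. (2026), and Shen & Wang (2026). Large-step geometric methods for the slow motion were given by Xiao & Qin (2021), Hairer et al. (2022), and Burby et al. (2023). To our knowledge, no published method for these nonuniform fields is at once explicit, symplectic, and uniformly accurate to arbitrary order, even in flat space-time. We construct such methods.

Several ingredients are borrowed:

- Rescaling time by the field intensity follows Chartier et al. (2020), in the Hamiltonian form used by Mikkola (1997).
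- The guiding-center normal form goes back to Gardner (1959) and Kruskal (1962); see also Benettin & Sempio (1994).
- Conjugation of an integrator by an explicit map is the idea of symplectic correctors (Wisdom et al. 1996).
- Drifts conjugated by kicks were used for inseparable terms by Wu, Forest & Robin (2003) and Chin (2009). The cancellation in Equation (11) resembles one used by Kaliman & Kutzschebauch (2008).
- The exponential estimate follows Neishtadt (1984) and Benettin & Giorgilli (1994).

The new step is to realize both the normalizing transformation and the averaged motion by a bounded number of closed-form symplectic flows, with estimates independent of β.

Section 2 recalls composition methods and shows why those of Paper I fail for large β. Section 3 describes the space-times and fields. The integrators are constructed in Section 4, and their errors are bounded in Section 5. Section 6 concludes. Appendix A gives the elementary flows, and Appendix B proves an averaging lemma.

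## 2. Standard explicit symplectic integrators and their step-size barrier

Let $\varphi^H_\sigma$ be the flow of $H$ over time σ. If $F=H_1+\dots+H_m$ and each part has an explicit flow, the compositions

$$
\begin{aligned}
S_2(\sigma)&=\varphi^{H_1}_{\sigma/2}\cdots\varphi^{H_{m-1}}_{\sigma/2}\,\varphi^{H_m}_{\sigma}\,\varphi^{H_{m-1}}_{\sigma/2}\cdots\varphi^{H_1}_{\sigma/2},\\
S_{k+2}(\sigma)&=S_k(\gamma\sigma)\,S_k((1-2\gamma)\sigma)\,S_k(\gamma\sigma),\qquad \gamma=\big(2-2^{1/(k+1)}\big)^{-1},
\end{aligned}\tag{1}
$$

are explicit and symplectic, and $S_k$ has order $k$ for even $k$ (Yoshida 1990).

Write $S_k(\sigma)=\varphi^{(1)}\cdots\varphi^{(l)}$, where $\varphi^{(i)}$ is the flow of a part $H_{(i)}$ over time $c_i\sigma$. As σ varies, $S_k(\sigma)$ is the exact flow of the time-dependent Hamiltonian

$$
F_\sigma=\sum_i c_i\,H_{(i)}\circ\big(\varphi^{(1)}\cdots\varphi^{(i-1)}\big)^{-1}.\tag{2}
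$$

The order conditions are identities in the free Lie algebra. They state that the Taylor series of $F_\sigma-F$ begins at $\sigma^k$.

With $G=c=M=1$, Paper I applies (1) to

$$
K=\underbrace{\frac{(L-\frac\beta2r^2\sin^2\theta)^2}{2r^2\sin^2\theta}-\frac{E^2}{2(1-2/r)}}_{K_1}+\frac{p_r^2}{2}-\frac{p_r^2}{r}+\frac{p_\theta^2}{2r^2}.\tag{3}
$$

**Proposition 1.** *Fix $r_0>2$ and a consistent composition of the four flows of (3) with constant coefficients. There is a constant $c$ such that, for large β, the scheme is linearly unstable at the equatorial circular orbit of radius $r_0$ whenever $h\beta>c$.*

*Proof.* Put $w=L-\beta r_0^2/2$. The circular orbit satisfies

$$
\frac{\beta w}{r_0}+\frac{w^2}{r_0^3}=\frac{E^2}{(r_0-2)^2},\qquad E^2=\Big(1-\frac2{r_0}\Big)\Big(1+\frac{w^2}{r_0^2}\Big).
$$

These equations have a solution with $w=O(1/\beta)$, and on it $K_1''=\partial_r^2K_1=\beta^2+O(1)$.

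In the $(r,p_r)$ plane, the flow of $K_1$ linearizes to a kick. The next two flows linearize to drifts, and the last to the identity. Half the trace of their product is therefore a polynomial in $h^2K_1''$ whose coefficients are independent of β. By consistency, it begins with $1-\frac12(1-2/r_0)h^2K_1''$. It is nonconstant, so its modulus exceeds one for large $h\beta$. ∎

Thus, raising the order does not help. At least a constant times β steps are needed per unit proper time.

## 3. Magnetized black holes

We consider a metric $g_{\mu\nu}$ and an electromagnetic potential of the form

$$
(q/m)A=\beta\,x^1dx^2+a_\mu(x)\,dx^\mu,\qquad b^2:=g^{11}g^{22}-(g^{12})^2>0.\tag{4}
$$

The coordinates $x^1,x^2$ are Euler potentials of the strong field, and $a_\mu$ is an arbitrary potential of order one. The inequality expresses magnetic dominance. Every nonvanishing degenerate field, and hence every nonvanishing ideal magnetohydrodynamic or force-free field, has Euler potentials locally (Gralla & Jacobson 2014).

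We put $\varepsilon=1/\beta\in(0,1]$. The case $|\beta|<1$ reduces to $\beta=1$ by absorbing the difference into $a_\mu$.

Let $x^5=\tau$ be proper time, with constant conjugate momentum $p_5=1/2$. We use the phase-space point $z=(x,\pi)$, where

$$
\pi=(w,v),\qquad w=(p_1,\;p_2-\beta x^1),\qquad v=(p_3,p_4,p_5),
$$

and abbreviate $y=x^3$. The Hamiltonian and its time-transformed version are

$$
K=\tfrac12g^{\mu\nu}(\pi_\mu-a_\mu)(\pi_\nu-a_\nu),\qquad \Gamma=(K+v_5)/b.\tag{5}
$$

On $\Gamma=0$, the flow of Γ in a new time $s$ is the physical motion, with $d\tau/ds=1/b$. In these variables, the canonical Poisson bracket reads

$$
\{F,G\}=\sum_\mu\big(F_{x^\mu}G_{\pi_\mu}-F_{\pi_\mu}G_{x^\mu}\big)+\varepsilon^{-1}\big(F_{w_1}G_{w_2}-F_{w_2}G_{w_1}\big).\tag{6}
$$

We write $X_G=\{z,G\}$ for the vector field of $G$.

Completing the square in $w$ gives

$$
\Gamma=\tfrac12(w+\nu)^T\mathsf S\,(w+\nu)+\Gamma_\parallel(x,v),\qquad \mathsf S=\frac1b\begin{pmatrix}g^{11}&g^{12}\\ g^{12}&g^{22}\end{pmatrix},\tag{7}
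$$

where $\nu(x,v)$ is affine in $v$. The metric is Lorentzian and $b^2>0$, so $\mathsf S$ is positive definite. The time transformation was chosen to make $\det\mathsf S=1$. Consequently, the leading gyrofrequency in the time $s$ equals β everywhere.

The model gyration is generated by $J=\frac12|w|^2$. Let $R_\alpha=\varphi^{\varepsilon J}_\alpha$. This linear map sends $w_1+iw_2$ to $e^{-i\alpha}(w_1+iw_2)$. It fixes $x^3,x^4,x^5,v$ and the guiding center

$$
\bar x^1=x^1+\varepsilon w_2,\qquad \bar x^2=x^2-\varepsilon w_1.\tag{8}
$$

**The system of Paper I.** Set $\rho=r\sin\theta$ and $(x^1,x^2,x^3,x^4)=(\rho^2/2,\phi,r\cos\theta,t)$. Then $r^2=2x^1+y^2$, $a_\mu=0$, $p_2=L$, $p_4=-E$, and

$$
\begin{gathered}
b^2=1-\frac{2\rho^2}{r^3},\qquad \mathsf S=\mathrm{diag}\Big(\rho^2b,\frac1{\rho^2b}\Big),\qquad \nu=\Big(-\frac{2yv_3}{r^3b^2},\,0\Big),\\
\Gamma_\parallel=\frac1{2b}\left[\frac{(1-2/r)v_3^2}{b^2}-\frac{v_4^2}{1-2/r}+2v_5\right].
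\end{gathered}\tag{9}
$$

**A rotating magnetosphere.** The Michel monopole in the Schwarzschild space-time has $x^1=-\cos\theta$, $x^2=\phi-\Omega(t-r_*)$, and $b=r^{-2}$, where $r_*$ is the tortoise radius. Thus, fields with toroidal and electric components are included.

**Standing assumption.** We fix a real coordinate region $\mathcal Q$ on which $y$ is bounded and $b$ is bounded away from zero. The functions $g^{\mu\nu}$ and $a_\mu$ extend to bounded holomorphic functions on the complex $d_0$-neighborhood $\mathcal Q_{d_0}$. The region may be unbounded in the other coordinates, such as $t$.

After decreasing $d_0$, the functions $b^{\pm1}$ and $\mathsf S_{11}^{\pm1/2}$ are also bounded and holomorphic there. We fix a momentum bound Π and put

$$
\mathcal K=\{(x,\pi)\ \text{real}:\ x\in\mathcal Q,\ |\pi|\le\Pi\}.
$$

Below, $c$ and $c'$ denote positive constants that may depend on these data and on the order $n$. **They never depend on β or $h$.**

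## 4. Construction of explicit symplectic integrators

### 4.1. A splitting that is uniform in the field strength

Let $\mathcal O$ be the algebra of real-analytic functions of $x$ that are holomorphic on $\mathcal Q_{d_0}$ and bounded on each $\mathcal Q_d$ with $d<d_0$. It is closed under differentiation. Let $\mathcal P$ be the polynomials in $(\pi,\varepsilon)$ with coefficients in $\mathcal O$. We call the elements of

$$
\mathcal A=\{F\in\mathcal P:\ F|_{\varepsilon=0}\text{ does not depend on }w\}
$$

*slow* Hamiltonians.

By (6), $\mathcal A$ is closed under the Poisson bracket, and $X_F$ contains no negative power of ε when $F\in\mathcal A$. Also $\varepsilon\mathcal P\subset\mathcal A$. In particular, $\varepsilon J$ and $\varepsilon\Gamma$ are slow.

We measure Hamiltonians by

$$
\|F\|=\sup\big(|F|+|X_F|\big).
$$

In this section, the supremum is over any fixed complex set $\{x\in\mathcal Q_d,\ |\pi|<\Pi'\}$ with $d<d_0$. Cauchy estimates are applied on a slightly larger set of the same form. A slow Hamiltonian has norm bounded independently of ε.

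An *elementary* Hamiltonian is

$$
H=\lambda\,\varepsilon^k\,y^\iota\,\mathcal M\big(\pi+d\psi(x)\big),\qquad \mathcal M(\pi)=(e\cdot w)^i\,v_3^m\,v_4^l\,v_5^{l'}.\tag{10}
$$

Here $\lambda\in\mathbb R$, $e\in\mathbb R^2$, $\psi\in\mathcal O$, $\iota\in\{0,1\}$, and $m\ge1$. We require $k\ge1$ whenever $i\ge1$. Such an $H$ is slow, and its flow is given in closed form in Appendix A.

**Lemma 1.** *Every slow Hamiltonian is a finite sum of elementary ones. If it has the form $\varepsilon Q(x,e\cdot w,v)$, so do its parts. If it is independent of $x^\mu$ for some $\mu\ne3$, so are its parts.*

*Proof.* The homogeneous polynomials of degree $i$ in $w$ are spanned by the powers $(e\cdot w)^i$. It therefore suffices to split a term $\varepsilon^kf(x)\,\partial\mathcal M/\partial v_3$, with $k\ge1$ if $i\ge1$. Since $d(yf)=y\,df+f\,dy$,

$$
f\,\frac{\partial\mathcal M}{\partial v_3}=\frac{d}{du}\Big[\mathcal M\big(\pi+u\,d(yf)\big)-y\,\mathcal M\big(\pi+u\,df\big)\Big]_{u=0}.\tag{11}
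$$

The expression in brackets is a polynomial in $u$ of degree at most $D=\deg\mathcal M$. Its derivative at zero is exactly the sum of its values at $u=0,1,\dots,D$ with weights

$$
\lambda_u=\frac{(-1)^{u-1}}{u}\binom Du\quad(u\ge1),\qquad \lambda_0=-\sum_{u\ge1}\lambda_u .
$$

After multiplication by $\varepsilon^k$, every resulting term has the form (10). The two additional claims follow from the same formula. ∎

Fix the desired order $n\ge1$. For slow $F$, let $\Psi^F_\sigma$ be the composition $S_{2n+2}(\sigma)$ of its elementary parts.

The parts have uniformly bounded holomorphic vector fields. Hence the Hamiltonian (2) is holomorphic, with $\|F_\sigma\|\le c$, in a complex disk $|\sigma|\le\sigma_0$ independent of ε. The Schwarz lemma gives

$$
\|F_\sigma-F\|\le c\,|\sigma|^{2n+2}.\tag{12}
$$

### 4.2. An explicit symplectic guiding-center transformation

**Proposition 2.** *There are a slow Hamiltonian $Z$, a finite product $C$ of elementary flows, and $\varepsilon_0>0$ with the following properties for $\varepsilon\le\varepsilon_0$. The maps $C^{\pm1}$ have uniformly bounded derivatives, keep the momenta bounded, and move $x$ by $O(\varepsilon)$. Moreover, for all real α,*

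$$
\|\Gamma\circ C-J-Z\|\le c\,\varepsilon^{2n},\qquad \|Z\circ R_\alpha-Z\|\le c\,\varepsilon^{2n}.\tag{13}
$$

*Proof.* Let $\hat{\mathcal P}$ and $\hat{\mathcal A}$ be defined as before, but with formal power series in ε.

*Step 1: leading order.* Define

$$
U(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad V(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \kappa=\mathsf S_{11}^{-1/2},
$$

$$
\Lambda=U\big(\kappa-\mathsf S_{12}/\mathsf S_{11}\big)\,V(-1/\kappa)\,U(\kappa).
$$

The product $U(\kappa)V(-1/\kappa)U(\kappa)$ maps $w$ to $(\kappa w_2,-w_1/\kappa)$. Since $\det\mathsf S=1$,

$$
w^T\mathsf Sw=\mathsf S_{11}\Big(w_1+\frac{\mathsf S_{12}}{\mathsf S_{11}}w_2\Big)^2+\frac{w_2^2}{\mathsf S_{11}}.
$$

These two facts give $\Lambda^T\mathsf S\Lambda=I$.

The map $w\mapsto\Lambda w-\nu$ is a product of five shears: the three factors of Λ and two translations. Each has the form $w\mapsto w+(Q_{w_2},-Q_{w_1})$, where $Q\in\mathcal P$ depends on $x$, $v$, and only one component of $w$.

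Split $\varepsilon Q$ by Lemma 1 into parts $\varepsilon Q_i$. By (6), at $\varepsilon=0$ the time-one flow of $\varepsilon Q_i$ fixes $x$ and $v$ and acts on $w$ as the shear generated by $Q_i$. All $Q_i$ involve the same component of $w$, so these shears add exactly to that of $Q$.

Treating the five shears in turn, we obtain a product $C_0$ of elementary flows that reduces at $\varepsilon=0$ to

$$
(x,w,v)\mapsto(x,\Lambda w-\nu,v).
$$

By Appendix A, $C_0^{\pm1}$ are holomorphic in ε near zero, and their Taylor coefficients are polynomial in π. Equation (7) now gives $\Gamma\circ C_0\in J+\hat{\mathcal A}$.

*Step 2: averaging.* Composition with $R_\alpha$ preserves $\hat{\mathcal A}$, and each coefficient of a power of ε becomes a trigonometric polynomial in α. For $G\in\hat{\mathcal A}$, define

$$
\langle G\rangle=\frac1{2\pi}\int_0^{2\pi}G\circ R_\alpha\,d\alpha,\qquad
\chi=\frac1{2\pi}\int_0^{2\pi}\alpha\,\big(G-\langle G\rangle\big)\circ R_\alpha\,d\alpha.\tag{14}
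$$

Both belong to $\hat{\mathcal A}$, and both integrals are elementary. Integration by parts gives $\{\chi,\varepsilon J\}=G-\langle G\rangle$.

Suppose that

$$
\Gamma\circ C_k=J+Z_k+\varepsilon^kG,\qquad Z_k=\langle Z_k\rangle,\qquad Z_k,\,G\in\hat{\mathcal A}.\tag{15}
$$

This holds for $k=0$ with $Z_0=0$. Take χ from (14), and obtain $\chi'\in\mathcal A$ by deleting its terms of order $\varepsilon^2$ and higher. Then $\chi-\chi'\in\varepsilon\hat{\mathcal A}$.

Let $B_k$ be the product of the flows of the elementary parts of $\chi'$, each over time $\varepsilon^{k+1}$. For $F\in\hat{\mathcal A}$, the Lie series gives

$$
F\circ B_k\equiv F+\varepsilon^{k+1}\{F,\chi'\}\pmod{\varepsilon^{2k+2}\hat{\mathcal A}}.
$$

Taking $F=\varepsilon J$ and dividing by ε, we find

$$
J\circ B_k\equiv J-\varepsilon^k\big(G-\langle G\rangle\big)\pmod{\varepsilon^{k+1}\hat{\mathcal A}}.
$$

The other terms of (15) are unchanged modulo $\varepsilon^{k+1}\hat{\mathcal A}$. Hence (15) holds at the next index, with $C_{k+1}=C_kB_k$ and $Z_{k+1}=Z_k+\varepsilon^k\langle G\rangle$.

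*Step 3: estimates.* Put $C=C_{2n}$, and let $Z$ be $Z_{2n}$ truncated after the term $\varepsilon^{2n}$. Only finitely many Taylor coefficients enter this construction.

The maps $C^{\pm1}$ are holomorphic in $(z,\varepsilon)$ for small complex ε, have bounded displacement, and fix $x$ at $\varepsilon=0$. This proves the claims about them.

The two differences in (13) are bounded and holomorphic, and their Taylor series lie in $\varepsilon^{2n}\hat{\mathcal A}$. Each therefore equals

$$
\varepsilon^{2n}\big[F_0(x,v)+\varepsilon F_1(z,\varepsilon)\big]
$$

with bounded holomorphic $F_0$ and $F_1$. Cauchy's estimate and (6) give (13). ∎

### 4.3. The integrator

Let $h$ be the step in $s$. One of two formulas is selected at the start of the integration.

For $\beta^2h\le1$, we use

$$
z_{j+1}=\Psi^{\varepsilon\Gamma}_{\beta h}(z_j).\tag{16}
$$

For $\beta^2h>1$, put $N=\lceil h^{-1/2}\rceil$ and $\vartheta=2\pi/N$, and use

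$$
\eta_0=C^{-1}(z_0),\qquad \eta_{j+1}=R_{-j\vartheta}\,\Psi^Z_h\,R_{j\vartheta}(\eta_j),\qquad z_j=C\,R_{j\beta h}(\eta_j).\tag{17}
$$

The inverse $C^{-1}$ is the reversed product of the same flows with negative times. No equation is solved at any stage.

The rotation $R_{j\beta h}$ supplies the fast gyration. The auxiliary rotations $R_{j\vartheta}$ spread the truncation error evenly over the gyrophase, whatever the value of $\beta h$. They are what prevents step-size resonances.

## 5. Error evaluations

**Theorem.** *Under the standing assumption, for every $n\ge1$ there are $h_0,c,c'>0$ such that the integrator (16)–(17) has the following properties for all $\beta\ge1$ and $0<h\le h_0$.*

1. *Each step $z_j\mapsto z_{j+1}$ is an exactly symplectic product of closed-form flows, whose number is bounded in terms of $n$ alone. It conserves $p_5$. For $\mu=2,4$, it conserves $p_\mu$ exactly if $g^{\alpha\beta}$ and $a_\alpha$ are independent of $x^\mu$.*

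2. *For each $s_*>0$ there are $h_*,c_*>0$, independent of β, with this property. If the exact solution with $z(0)=z_0$ stays in $\mathcal K$ for $0\le s\le s_*$, then*
$$
|z_j-z(jh)|\le c_*h^n\qquad(h\le h_*,\ jh\le s_*).\tag{18}
$$

3. *If $K(z_0)=-1/2$ and $z_0,\dots,z_{j-1}\in\mathcal K$, then*
$$
\big|K(z_j)+\tfrac12\big|\le c\,h^n\qquad\big(jh\le e^{c'/\sqrt h}\big).\tag{19}
$$
*When $\beta^2h>1$, the magnetic moment $J\circ C^{-1}$ changes by at most $ch^n$ over the same interval.*

The vector $z$ contains the position, the proper time, and the kinetic momentum. Thus, (18) controls the entire four-velocity, including its gyrating part.

Part 1 follows from the construction. The degrees of all polynomials involved are bounded in terms of $n$, and Lemma 1 and (14) preserve independence of $x^2$, $x^4$, and $x^5$. We prove parts 2 and 3 in the two cases separately.

For $\varepsilon\le\varepsilon_0$, define

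$$
\mathcal K^*=\bigcup_\alpha R_\alpha C^{-1}\mathcal K.
$$

Its momenta are bounded, and its positions are within $O(\varepsilon)$ of $\mathcal Q$. We measure distances in the coordinates $(\bar x^1,\bar x^2,x^3,x^4,x^5,\pi)$. This metric is uniformly equivalent to the original one, and $R_\alpha$ is an isometry for it. Norms are now taken on a fixed small complex neighborhood of $\mathcal K$ or $\mathcal K^*$, as appropriate. We choose $h_0\le\varepsilon_0^2$.

### 5.1. Case of $\beta^2h>1$

Here $\varepsilon^{2n}<h^n$. Let $\bar Z=\langle Z\rangle$ be the exact average of the function $Z$. It is invariant under every $R_\alpha$, and (13) gives

$$
\|\bar Z\|\le c,\qquad \|\bar Z-Z\|\le ch^n,\qquad \|\Gamma\circ C-J-\bar Z\|\le ch^n.\tag{20}
$$

By (2), the points $\eta_j$ are the values at $s=jh$ of an exact solution for the Hamiltonian $\bar Z+G(s)$, where

$$
G(jh+\sigma)=(Z_\sigma-\bar Z)\circ R_{j\vartheta},\qquad 0\le\sigma<h.
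$$

Equations (12) and (20) imply

$$
\|G(s)\|\le ch^n,\qquad G(s+h)=G(s)\circ R_\vartheta.\tag{21}
$$

*Accuracy.* The transformed exact solution $\eta(s)=R_{-\beta s}C^{-1}z(s)$ lies in $\mathcal K^*$. It is governed by the Hamiltonian

$$
(\Gamma\circ C-J)\circ R_{\beta s},\tag{22}
$$

which differs from $\bar Z$ by at most $ch^n$ in norm.

By Cauchy's estimate, $X_{\bar Z}$ has a Lipschitz constant independent of β. Gronwall's inequality gives $|\eta_j-\eta(jh)|\le c_*h^n$ as long as the numerical solution stays in the neighborhood of $\mathcal K^*$. For small $h$, this bound itself keeps it there. Applying $CR_{j\beta h}$, whose derivative is bounded, proves (18).

*Long-time conservation.* By (21), $G$ has period $T=Nh\le2\sqrt h$. Apply Lemma 2 of Appendix B with $Y=\bar Z$, $M=c$, $\delta=ch^n$, and $R=R_\vartheta$. It gives a symplectic change $\eta=\Theta_s(\xi)$, within $cTh^n$ of the identity, after which the Hamiltonian is $\bar Z+Y'+G'(s)$ with

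$$
\|Y'\|\le ch^n,\qquad Y'\circ R_{2\pi/N}=Y',\qquad \|G'\|\le ch^ne^{-c'/\sqrt h}.
$$

On a slightly smaller neighborhood, $Y'\circ R_\alpha$ and its vector field are holomorphic in a strip $|\mathrm{Im}\,\alpha|<c'$. Their Fourier series in α contain only multiples of $N$. Therefore,

$$
\|Y'-\langle Y'\rangle\|\le ch^ne^{-c'N}.
$$

Since $N\ge h^{-1/2}$, the Hamiltonian for ξ can be written as $\tilde Z+G''(s)$, where

$$
\tilde Z=\bar Z+\langle Y'\rangle,\qquad \{\tilde Z,J\}=0,\qquad \|G''\|\le ch^ne^{-c'/\sqrt h}.
$$

Along the solution,

$$
\frac{dJ}{ds}=\nabla J\cdot X_{G''},\qquad \frac{d\tilde Z}{ds}=\nabla\tilde Z\cdot X_{G''}.
$$

Both gradients are bounded independently of β. By hypothesis, $\eta_0,\dots,\eta_{j-1}\in\mathcal K^*$, and each step moves η by $O(h)$, so the estimates apply up to $s=jh$. Hence $J(\xi)$ and $\tilde Z(\xi)$ change by $O(h^n)$ for $s\le e^{c'/\sqrt h}$. The same is then true of $J(\eta)$ and $\bar Z(\eta)$.

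Finally, (20) and rotation invariance give

$$
\Gamma(z_j)=(J+\bar Z)(\eta_j)+O(h^n),\qquad J\big(C^{-1}z_j\big)=J(\eta_j).
$$

Since $K+\frac12=b\,\Gamma$ and $\Gamma(z_0)=0$, part 3 follows.

### 5.2. Case of $\beta^2h\le1$

Here $\beta\le h^{-1/2}$ and $\beta h\le\sqrt h$. By (2), the points $z_j$ lie on an exact solution for $\Gamma+G(s)$, where $G$ has period $h$ and

$$
G(\sigma)=\beta\big[(\varepsilon\Gamma)_{\beta\sigma}-\varepsilon\Gamma\big],\qquad 0\le\sigma<h.
$$

Equation (12) yields

$$
\|G\|\le c\,\beta(\beta h)^{2n+2}\le ch^n.\tag{23}
$$

*Accuracy.* If $\varepsilon\ge\varepsilon_0$, then $\|\Gamma\|\le c$, and Gronwall's inequality proves (18) directly.

If $\varepsilon<\varepsilon_0$, apply $R_{-\beta s}C^{-1}$ to both solutions. The exact one is governed by (22), whose norm is bounded by Proposition 2. The numerical one has the additional term $G\circ C\circ R_{\beta s}$, whose norm is $O(h^n)$. The Gronwall argument of Section 5.1 applies again. In this case, $C$ is used only in the proof.

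*Long-time conservation.* Apply Lemma 2 near $\mathcal K$ with $Y=\Gamma$, $M=c\beta$, $T=h$, and $\delta=ch^n$. Then $TM\le c\sqrt h$. The new Hamiltonian is $\Gamma+Y'+G'(s)$, where

$$
\|Y'\|\le ch^n,\qquad \|G'\|\le ch^ne^{-c'/\sqrt h}.
$$

Each step moves $z$ by $O(\sqrt h)$, so the solution stays in the domain of the lemma up to $s=jh$. Although $X_\Gamma$ is large, the gradient of $\Gamma+Y'$ is bounded. Therefore, $\Gamma+Y'$ changes at the rate $O(h^ne^{-c'/\sqrt h})$. Undoing the change of variables costs $O(h^{n+1})$, which proves (19) and completes the proof of the theorem. ∎

### 5.3. Bound orbits around the magnetized Schwarzschild black hole

For strongly magnetized bound orbits of (3), the confinement hypothesis in part 3 can be removed.

**Corollary.** *Fix $0<E<1$ and $\rho_0>2$. Put $L=\beta\rho_0^2/2$ and $\rho_1=1+\rho_0/2$. There are $\beta_0,h_0>0$ such that, for $\beta\ge\beta_0$ and $h\le h_0$, every numerical orbit starting with $K=-1/2$ and $\rho\ge\rho_1$ conserves $E$ and $L$ exactly and satisfies (19).*

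*Proof.* Let Σ be the set with these values of $E$ and $L$ on which

$$
\rho\ge\rho_1,\qquad K\le-\frac{1+E^2}{4}.
$$

The initial point belongs to Σ because $E<1$.

The quantity $2K+E^2/(1-2/r)$ is a positive definite quadratic form in $(w_1,w_2,v_3)$. On Σ, we therefore have

$$
1-\frac2r\le\frac{2E^2}{1+E^2}<1.
$$

Thus $r$ is bounded above, while $r\ge\rho_1>2$. It follows that the momenta are bounded and that $b^2\ge1-2/\rho_1$. Hence Σ lies in a set $\mathcal K$ independent of β.

Since $w_2=\beta(\rho_0^2-\rho^2)/2$, we also have $|\rho-\rho_0|\le c/\beta$ on Σ. In either case of Section 4.3, one step changes $x$ by $O(\sqrt h)$.

Suppose $z_0,\dots,z_{j-1}\in\Sigma$. For large β and small $h$, the point $z_j$ then has $\rho\ge\rho_1$. By (19), it also satisfies the inequality for $K$. Thus $z_j\in\Sigma$, and the claim follows by induction. ∎

## 6. Conclusions

We have constructed explicit symplectic integrators of every order whose cost and accuracy do not deteriorate as the magnetic field grows. On a fixed time interval, an error δ in position and four-velocity is reached with $O(\delta^{-1/n})$ closed-form flows, uniformly in β. The schemes of Paper I need a number of steps at least proportional to β merely to remain linearly stable. The absence of secular Hamiltonian error, observed numerically in Paper I for a weak field, is proved for the new schemes over exponentially long times and at every field strength.

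The construction has four limitations.

- The metric must be supplied in coordinates containing the Euler potentials, together with its derivatives up to an order determined by $n$.
- Magnetic nulls and parallel electric fields of order β are excluded. The latter occur in the vacuum Wald field of a rapidly rotating hole.
- Estimate (18) compares states at equal $s$. At equal proper time, the position error is still $O(h^n)$, but the gyrophase can differ by $O(\beta h^n)$.
- The number of stages is large and has not been optimized. The proved gain is asymptotic in β, and the value of β at which it pays off in practice remains to be measured.

## Appendix A. Discrete scheme for an elementary flow

The map $(x,\pi)\mapsto(x,\pi+d\psi)$ is canonical. The flow of (10) over time σ therefore consists of three operations: add $d\psi$ to π, follow the flow of

$$
H_0=\omega\,I,\qquad \omega=\lambda\varepsilon^k(e\cdot w)^iv_4^lv_5^{l'},\qquad I=y^\iota v_3^m,
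$$

and subtract $d\psi$ evaluated at the new position.

The quantities $e\cdot w$, $v_4$, $v_5$, and $I$ are constant under $H_0$. Hence

$$
x^\mu\mapsto x^\mu+\sigma I\,\frac{\partial\omega}{\partial\pi_\mu}\quad(\mu\ne3),\qquad
w\mapsto w+\frac{\sigma I}{\varepsilon}\Big(\frac{\partial\omega}{\partial w_2},\,-\frac{\partial\omega}{\partial w_1}\Big).
$$

The second formula is regular at $\varepsilon=0$ because $k\ge1$ whenever $i\ge1$.

For $\iota=0$, the momentum $v_3$ is constant and $y\mapsto y+\sigma m\omega v_3^{m-1}$.

For $\iota=1$, the equations $\dot y=m\omega yv_3^{m-1}$ and $\dot v_3=-\omega v_3^m$ give

$$
y\mapsto\zeta^my,\qquad v_3\mapsto v_3/\zeta,\qquad
\zeta=\begin{cases}e^{\omega\sigma},&m=1,\\[2pt] \big[1+(m-1)\omega\sigma v_3^{m-1}\big]^{1/(m-1)},&m\ge2.\end{cases}
$$

In every use above, either σ or ω is small, so ζ is close to one.

## Appendix B. An averaging estimate independent of the field strength

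The following lemma is Neishtadt's (1984) argument. We include the proof to show that its constants do not involve the large coefficient in (6). Let $D_d$ be the complex $d$-neighborhood of a real set, and let $\|\cdot\|_d$ be the norm on it.

**Lemma 2.** *Let $Y$ and $G(s)$ be real-analytic Hamiltonians, holomorphic on $D_d$. Suppose that $G$ is piecewise continuous and $T$-periodic in $s$, with $\|Y\|_d\le M$ and $\|G(s)\|_d\le\delta\le M$. If $TM$ is sufficiently small in terms of $d$, there is a real, $T$-periodic symplectic change $\Theta_s$ on $D_{d/2}$ that transforms $Y+G$ into $Y+Y'+G'(s)$. Here $Y'$ is independent of $s$, and*

$$
|\Theta_s-\mathrm{id}|\le2T\delta,\qquad \|Y'\|_{d/2}\le2\delta,\qquad \|G'\|_{d/2}\le2\delta\,e^{-c'/(TM)},
$$

*where $c'$ depends only on $d$. If a linear symplectic isometry $R$ preserves $D_d$ and $Y$, and $G(s+h)=G(s)\circ R$, then $Y'\circ R=Y'$.*

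*Proof.* We have $\{F,\chi\}=\nabla F\cdot X_\chi$, and $X_{\{F,\chi\}}$ is, up to sign, the commutator of $X_F$ and $X_\chi$. If the neighborhood radius is reduced by Δ, Cauchy's estimate therefore gives

$$
\|\{F,\chi\}\|\le3\|F\|\,\|\chi\|/\Delta.
$$

When $\|\chi\|/\Delta$ is small, the flows $\varphi^\chi_u$ for $0\le u\le1$ have derivatives close to the identity. Composition with them at most doubles the norm, at the price of a further loss of $2\Delta$ in radius. Neither estimate involves the coefficients of the Poisson bracket.

Suppose the current Hamiltonian is $W+G_k(s)$, with $W$ autonomous, $\|W\|\le3M$, and $\|G_k\|\le\delta_k=2^{-k}\delta$. Let $\bar G_k$ be the time average of $G_k$, and set

$$
\chi(s)=\frac1T\int_0^T\sigma\,\big[G_k(s+\sigma)-\bar G_k\big]\,d\sigma.
$$

Then $\partial_s\chi=G_k-\bar G_k$ and $\|\chi\|\le T\delta_k$. The change $\varphi_1^{\chi(s)}$ produces the Hamiltonian

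$$
(W+G_k)\circ\varphi_1^\chi-\int_0^1\partial_s\chi\circ\varphi_u^\chi\,du=W+\bar G_k+G_{k+1},
$$

where

$$
G_{k+1}=\int_0^1\big\{W+G_k-(1-u)(G_k-\bar G_k),\ \chi\big\}\circ\varphi_u^\chi\,du.
$$

Thus $\|G_{k+1}\|\le c_1MT\delta_k/\Delta$ for an absolute constant $c_1$, which we may take large.

Choose $\Delta=2c_1MT$. Then $\|G_{k+1}\|\le\delta_k/2$ and $\|\chi\|/\Delta\le1/(2c_1)$. The accumulated averages have norm at most $2\delta$, so the bound on $W$ persists. Each iteration loses $3\Delta$ of radius, and we perform $\lfloor d/(6\Delta)\rfloor$ iterations. Summing the geometric series gives the three estimates.

Finally, suppose $W\circ R=W$ and $G_k(s+h)=G_k(s)\circ R$. Then $\bar G_k\circ R=\bar G_k$ and $\chi(s+h)=\chi(s)\circ R$. The symmetry consequently passes to the next iteration, and hence to $Y'$. ∎
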